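\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PRE}{\textsf{PRE}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ax}[1]{\textbf{\textup{#1}}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\ann}{\mathsf{ann}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tick}{\checkmark}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Completeness Theorems for Probabilistic Regular Expressions:\\ From Bisimilarity to Language Equivalence}
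\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'o\.zowski and Silva axiomatised language equivalence of Probabilistic Regular Expressions (\PRE). We prove that their system without left distributivity and right annihilation is complete for probabilistic bisimilarity. This solves the probabilistic version of Milner's problem, which they left open. Restoring the two axioms in turn gives completeness for equivalence of finite and infinite traces, and then their theorem. We also answer their question about an algebraic axiomatisation of language equivalence, with a system whose only conditional axiom is a cancellation law.
\end{abstract}

\section{Introduction}

Salomaa's axiomatisation of regular expressions~\cite{Salomaa} consists of finitely many equations and a rule for solving one guarded fixpoint equation. It gave rise to two well-known problems. The first comes from the guardedness condition, which is not preserved when expressions are substituted for letters. A system free of this defect is called \emph{algebraic}, and the best-known one is Kozen's~\cite{Kozen}. The second problem is due to Milner~\cite{Milner}, who deleted left distributivity and right annihilation and asked whether the remaining axioms are complete for bisimilarity. Grabmayer and Fokkink~\cite{GF} settled this for expressions without the constant $1$, and Grabmayer~\cite{Grabmayer} settled the general case, 38 years after it was posed.

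R\'o\.zowski and Silva~\cite{RS} carried Salomaa's theorem over to Probabilistic Regular Expressions (\PRE), in which choices and loops are governed by coin flips. They left both problems open in that setting. Bisimilarity matters here because language equivalence sees only successful runs. It identifies every program that runs forever with immediate failure, whatever actions the program performs.

Two partial results on bisimilarity are known. R\'o\.zowski, Kapp\'e, Kozen, Schmid and Silva~\cite{ProbGKAT} prove completeness for a larger language, but they assume uniqueness of solutions for systems with any number of unknowns as an axiom scheme. Kapp\'e and Schmid~\cite{KS} need no such scheme, but they treat only the \emph{skip-free} fragment, the counterpart of the expressions without $1$. The obstacle is that Gaussian elimination uses left distributivity. Without that law, the system of equations associated with a bisimulation cannot be solved by the usual method.

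We prove completeness for the whole of \PRE{} with no additional axioms. We mark each occurrence of a letter with the behaviour that follows it, and read the marked letters as unknowns. An expression then presents a system in which repeated occurrences of an unknown all carry the same equation. We solve every such system by induction on the expression, gluing together the solutions for its subexpressions. The proof is elementary and involves no transformation of process graphs.

Our contributions are the following.
\begin{itemize}
\item We prove that the axioms of~\cite{RS} without left distributivity and right annihilation are complete for probabilistic bisimilarity (Section~\ref{sec:bisim}). This is the main result.
\item We show that adding left distributivity gives exactly the equivalence of finite and infinite traces. The completeness theorem of~\cite{RS} follows as a corollary (Section~\ref{sec:trace}).
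\item We give an algebraic axiomatisation of language equivalence with no fixpoint rule. It consists of equations and one cancellation law. We also show that finitely many equation schemes alone cannot suffice (Section~\ref{sec:algebraic}).
\end{itemize}
The facts about \PRE{} that we take from~\cite{RS} are collected in Proposition~\ref{prop:known}. Two routine proofs are deferred to the appendix.

\section{Probabilistic Regular Expressions}\label{sec:pre}

\head{Syntax.} Fix a finite nonempty alphabet $A$, and write $\ol p=1-p$. Expressions are generated by
\[
e,f\in\Exp ::= \zero\mid\one\mid a\in A\mid e\oplus_p f\mid e\seq f\mid e^{[p]}\qquad (p\in[0,1]).
\]
Here $\zero$ is deadlock and $\one$ is success. The choice $e\oplus_p f$ selects $e$ with probability $p$. Before each round, the loop $e^{[p]}$ continues with probability $p$ and exits with probability $\ol p$. Sequencing binds more tightly than choice. The probability $E(e)$ of immediate success is given by
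\begin{gather*}
E(\one)=1,\qquad E(\zero)=E(a)=0,\qquad E(e\oplus_p f)=pE(e)+\ol pE(f),\qquad E(e\seq f)=E(e)E(f),\\
E(e^{[p]})=\frac{\ol p}{1-pE(e)}\ \text{ if }pE(e)<1,\qquad E(e^{[p]})=0\ \text{ otherwise.}
\end{gather*}
We call $e$ \emph{guarded} if $E(e)=0$, and \emph{normal} if every loop in $e$ has a guarded body.

\begin{figure}[t]
\[
\begin{array}{ll@{\qquad}ll}
\ax{C1}& e\oplus_p e\equiv e & \ax{0S}& \zero\seq e\equiv\zero\\[2pt]
\ax{C2}& e\oplus_1 f\equiv e & \ax{1S}& \one\seq e\equiv e\\[2pt]
\ax{C3}& e\oplus_p f\equiv f\oplus_{\ol p}e & \ax{S1}& e\seq\one\equiv e\\[2pt]
\ax{C4}& (e\oplus_p f)\oplus_q g\equiv e\oplus_{pq}(f\oplus_{\frac{\ol pq}{1-pq}}g) & \ax{S}& e\seq(f\seq g)\equiv(e\seq f)\seq g\\[5pt]
\ax{D1}& (e\oplus_p f)\seq g\equiv e\seq g\oplus_p f\seq g & \ax{Unroll}& e^{[p]}\equiv e\seq e^{[p]}\oplus_p\one\\[2pt]
\ax{Tight}& (e\oplus_p\one)^{[q]}\equiv e^{\left[\frac{pq}{1-\ol pq}\right]} & \ax{Div}& \one^{[1]}\equiv\zero
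\end{array}
\]
\[
\ax{Unique}\quad\frac{g\equiv e\seq g\oplus_p f\qquad E(e)=0}{g\equiv e^{[p]}\seq f}
\]
\hrule
\[
\ax{D2}\quad e\seq(f\oplus_p g)\equiv e\seq f\oplus_p e\seq g\qquad\qquad \ax{S0}\quad e\seq\zero\equiv\zero
\]
\caption{The axioms of R\'o\.zowski and Silva. Instances with a zero denominator are excluded.}
\label{fig:axioms}
\end{figure}

\head{Axioms.} Figure~\ref{fig:axioms} lists the axioms of~\cite{RS}.\footnote{The figure in~\cite{RS} prints \ax{D2} with the two summands on the right exchanged; the proofs there use the form given here. We have also dropped a redundant factor $\one$ from \ax{Tight}.} We consider three congruences on $\Exp$, each the least one closed under the stated equations and the rule \ax{Unique}:
\begin{itemize}
\item $\equiv_0$ uses the axioms above the line;
\item $\equiv_1$ uses these and left distributivity, \ax{D2};
\item $\equiv$ uses these, \ax{D2}, and right annihilation, \ax{S0}.
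\end{itemize}

\section{Operational Semantics of \PRE}\label{sec:semantics}

\head{Derivatives.} A \emph{subdistribution} on a set is a finitely supported nonnegative function with sum at most $1$. We write $\delta_u$ for the point mass at $u$. Following~\cite{RS}, each expression $e$ has a subdistribution $\partial(e)$ on $\{\tick\}\cup(A\times\Exp)$, where $\tick$ stands for success:
\begin{gather*}
\partial(\zero)=0,\qquad\partial(\one)=\delta_\tick,\qquad\partial(a)=\delta_{(a,\one)},\qquad\partial(e\oplus_pf)=p\,\partial(e)+\ol p\,\partial(f),\\
\partial(e\seq f)=E(e)\,\partial(f)+\sum_{a,e'}\partial(e)(a,e')\,\delta_{(a,\,e'\seq f)},\\
\partial(e^{[p]})=\frac{1}{1-pE(e)}\Big(\ol p\,\delta_\tick+p\sum_{a,e'}\partial(e)(a,e')\,\delta_{(a,\,e'\seq e^{[p]})}\Big).
\end{gather*}
If $pE(e)=1$, the last clause is replaced by $\partial(e^{[p]})=0$. Missing mass is the probability of deadlock.

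\head{Three equivalences.} \emph{Bisimilarity}~\cite{LS} is the largest equivalence relation $\sim$ on $\Exp$ such that, whenever $e\sim f$, the subdistributions $\partial(e)$ and $\partial(f)$ give the same mass to $\tick$ and to each set $\{a\}\times C$ with $C\in\Exp/{\sim}$.

For the other two equivalences we use the ring of formal power series with real coefficients in the noncommuting letters $A$. The equations
\begin{equation}\label{eq:LP}
L_e=E(e)+\sum_{a,e'}\partial(e)(a,e')\,aL_{e'},\qquad P_e=\sum_{a,e'}\partial(e)(a,e')\,a(1+P_{e'})
\end{equation}
determine series $L_e$ and $P_e$ by recursion on the length of words. The coefficient $L_e(w)$ is the probability of emitting $w$ and then succeeding, so $L_e$ is the probabilistic language of~\cite{RS}. For nonempty $w$, the coefficient $P_e(w)$ is the probability that a run begins with $w$.

We call $e$ and $f$ \emph{language equivalent} if $L_e=L_f$, and \emph{trace equivalent} if also $P_e=P_f$. The latter says that they induce the same probability measure on successful, deadlocking and infinite traces. Bisimilar expressions are trace equivalent, by induction on word length in~\eqref{eq:LP}.

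\begin{example}
The expressions $a\seq(a\oplus_{1/2}\one)$ and $a\seq a\oplus_{1/2}a$ are trace equivalent but not bisimilar. The expressions $a^{[1]}$, $a\seq\zero$ and $\zero$ are language equivalent, but no two of them are trace equivalent.
\end{example}

\head{Known facts.} The axioms \ax{C1}--\ax{C4} allow us to form finite \emph{subconvex sums} $\sum_ip_i\cdot e_i$, where $p_i\ge0$ and $\sum_ip_i\le1$, by nesting binary choices and giving the missing weight to $\zero$. In particular, $e\oplus_pf$ is $p\cdot e+\ol p\cdot f$.

\begin{proposition}[{\cite[Sections 3 and 6, Appendices A--C]{RS}}]\label{prop:known}\leavevmode
\begin{enumerate}
\item We have $E(e)=\partial(e)(\tick)$, and only finitely many expressions are reachable from $e$ under $\partial$.
\item Modulo \ax{C1}--\ax{C4}, subconvex sums obey the laws of positive convex algebras: one may reorder summands, merge equal ones, omit those of weight zero, and flatten nested sums. With \ax{D1} and \ax{0S}, the expression $(\sum_ip_i\cdot e_i)\seq f$ equals $\sum_ip_i\cdot(e_i\seq f)$.
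\item If $e\equiv_0f$, then $e\sim f$.
\item Every expression satisfies $e\equiv_0E(e)\cdot\one+\sum_{a,e'}\partial(e)(a,e')\cdot(a\seq e')$.
\end{enumerate}
\end{proposition}

\section{Roadmap}\label{sec:roadmap}

Our first goal is the following theorem. Its last line is the main theorem of~\cite{RS}.

\begin{theorem}\label{thm:main}
For all $e,f\in\Exp$:
\begin{align*}
e\equiv_0f&\iff e\text{ and }f\text{ are bisimilar},\\
e\equiv_1f&\iff e\text{ and }f\text{ are trace equivalent},\\
e\equiv f&\iff e\text{ and }f\text{ are language equivalent}.
\end{align*}
\end{theorem}

Soundness is a calculation with power series (Section~\ref{sec:soundness}). Most of the work goes into completeness of $\equiv_0$, which takes five steps.
\begin{enumerate}
\item We record how to solve one equation in the algebra of expressions modulo the axioms.
\item We associate a system of equations with each normal expression over an alphabet of unknowns.
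\item We show that such a system has at most one solution. The same holds for any part of it, provided that the other unknowns mentioned by that part stand for programs that never succeed.
\item We show that the system has a solution if each unknown has only one equation. Step 3 is used to prove that the solutions for two subexpressions agree on their common unknowns.
\item We turn two bisimilar expressions into one such system, and recover both from its solution.
\end{enumerate}
Once \ax{D2} is available, Gaussian elimination applies. Completeness of $\equiv_1$ then follows from the fact that the pairs of trace equivalent distributions over a finite set form a polytope. Finally, \ax{S0} reduces language equivalence to trace equivalence.

\section{Soundness}\label{sec:soundness}

The series $L_e$ and $P_e$ can be computed compositionally. Recall that a series is invertible if its constant coefficient is nonzero, and note that $L_e$ has constant coefficient $E(e)$.

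\begin{lemma}\label{lem:comp}
For all $e,f\in\Exp$ and $p\in[0,1]$,
\begin{align*}
L_{e\oplus_pf}&=pL_e+\ol pL_f,& L_{e\seq f}&=L_eL_f,& L_{e^{[p]}}&=\ol p\,(1-pL_e)^{-1},\\
P_{e\oplus_pf}&=pP_e+\ol pP_f,& P_{e\seq f}&=P_e+L_eP_f,& P_{e^{[p]}}&=p\,(1-pL_e)^{-1}P_e,
\end{align*}
except that $L_{e^{[p]}}=P_{e^{[p]}}=0$ when $pE(e)=1$.
\end{lemma}

The proof is in Appendix~\ref{app:comp}.

\begin{theorem}[Soundness]\label{thm:sound}
The three implications from left to right in Theorem~\ref{thm:main} hold.
\end{theorem}
\begin{proof}
The first is Proposition~\ref{prop:known}(3). Trace equivalence and language equivalence are congruences by Lemma~\ref{lem:comp}. Both contain bisimilarity, so both satisfy the equations above the line in Figure~\ref{fig:axioms}. By Lemma~\ref{lem:comp}, both satisfy \ax{D2}, and language equivalence satisfies \ax{S0}.

For \ax{Unique}, let $E(e)=0$. If $g$ and $e\seq g\oplus_pf$ have the same series $L$, then $(1-pL_e)L_g=\ol pL_f$, and so $L_g=L_{e^{[p]}\seq f}$. If they have the same series $P$, then $(1-pL_e)P_g=pP_e+\ol pP_f$, and so $P_g=P_{e^{[p]}\seq f}$.
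\end{proof}

\section{Completeness for Bisimilarity}\label{sec:bisim}

\head{Step 1: Algebra structure.} Let $K=\Exp/{\equiv_0}$. We identify an expression with its class and write sequencing in $K$ as juxtaposition. Thus $K$ is a monoid with subconvex sums, in which $\zero z=\zero$ and $(\sum_ip_i\cdot w_i)z=\sum_ip_i\cdot(w_iz)$. A factor on the \emph{left} of a sum cannot in general be distributed. By soundness, $E$ is well defined on $K$, and a product with a guarded factor is guarded.

Call $z\in K$ a \emph{sink} if $z=z\zero$. A sink is guarded, and it absorbs whatever follows it, since $zy=z\zero y=z\zero=z$. The element $\zero$ is a sink, and $wz$ is a sink whenever $z$ is.

\begin{lemma}\label{lem:one}
Let $w_i,c_j\in K$, with every $w_i$ guarded, and let $p_i,r_j\ge0$ be finitely many weights with total at most $1$. The equation
\[
y=\sum_ip_i\cdot(w_iy)+\sum_jr_j\cdot c_j
\]
has exactly one solution $y\in K$. If all $r_j$ are zero, the solution is a sink.
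\end{lemma}
\begin{proof}
Put $p=\sum_ip_i$, $w=\sum_i(p_i/p)\cdot w_i$ and $c=\sum_j(r_j/\ol p)\cdot c_j$, taking $w=\zero$ if $p=0$ and $c=\zero$ if $p=1$. Then $w$ is guarded, and the equation reads $y=wy\oplus_pc$. The element $w^{[p]}c$ is a solution by \ax{Unroll}, and it is the only one by \ax{Unique}. If all $r_j$ are zero, it is $w^{[p]}\zero$.
\end{proof}

The lemma and its proof apply equally to $\Exp/{\equiv_1}$ and $\Exp/{\equiv}$. The next lemma, proved in Appendix~\ref{app:normal}, lets us restrict attention to normal expressions.

\begin{lemma}\label{lem:normal}
Every expression is $\equiv_0$-equivalent to a normal expression.
\end{lemma}

\head{Step 2: Systems of equations.} Fix a set $V$ of \emph{unknowns}, with $\tick\notin V$, and a \emph{labelling} $\ell\colon V\to K$ whose values are guarded. In this section $\lambda,\mu,\rho,\sigma$ denote subdistributions on $V\cup\{\tick\}$. Define
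\[
\mu\lhd\lambda=\mu|_V+\mu(\tick)\lambda,
\]
the result of substituting $\lambda$ for $\tick$ in $\mu$. This operation is associative, has unit $\delta_\tick$, and is linear in $\mu$.

A \emph{valuation} is a map $h\colon V\cup\{\tick\}\to K$. We extend it by $h(\mu)=\sum_u\mu(u)\cdot h(u)$, so that
\begin{equation}\label{eq:subst}
h(\mu\lhd\lambda)=\sum_{x\in V}\mu(x)\cdot h(x)+\mu(\tick)\cdot h(\lambda).
\end{equation}
An \emph{equation for} $x\in V$ is a pair $(x,\mu)$. It \emph{mentions} the elements of $\supp\mu$, and $h$ \emph{satisfies} it if
\[
h(x)=\ell(x)\,h(\mu).
\]
A set of equations is \emph{functional} if it contains at most one equation for each unknown.

A \emph{term} is a normal expression over the alphabet $V$. For a term $s$, let $V_s$ be the finite set of unknowns occurring in it, and let $|s|\in K$ be obtained by replacing each unknown $x$ with $\ell(x)$. Since labels are guarded, $E(|s|)=E(s)$. We define a subdistribution $\varphi(s)$, describing what comes first in $s$, and a set of equations $\Eq(s,\lambda)$, describing what follows each occurrence of an unknown when $s$ itself is followed by $\lambda$:
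\[
\begin{array}{c|c|c}
s&\varphi(s)&\Eq(s,\lambda)\\\hline
\zero&0&\emptyset\\
\one&\delta_\tick&\emptyset\\
x&\delta_x&\{(x,\lambda)\}\\
f\oplus_pg&p\,\varphi(f)+\ol p\,\varphi(g)&\Eq(f,\lambda)\cup\Eq(g,\lambda)\\
f\seq g&\varphi(f)\lhd\varphi(g)&\Eq(f,\varphi(g)\lhd\lambda)\cup\Eq(g,\lambda)\\
f^{[p]}&p\,\varphi(f)+\ol p\,\delta_\tick&\Eq(f,\varphi(f^{[p]})\lhd\lambda)
\end{array}
\]
These are weighted versions of the \emph{first} and \emph{follow} sets of a position automaton~\cite{BS}. We write $\Eq(s)$ for $\Eq(s,\delta_\tick)$. Induction on $s$, using associativity of $\lhd$, gives three facts that we use freely.
\begin{itemize}
\item $\Eq(s,\lambda)$ contains an equation for $x$ if and only if $x\in V_s$.
\item $\Eq(s,\lambda)=\{(x,\mu\lhd\lambda)\mid(x,\mu)\in\Eq(s)\}$.
\item $\varphi(s)(\tick)=E(s)$. Moreover, $\varphi(s)$ and every $\mu$ with $(x,\mu)\in\Eq(s)$ are supported in $V_s\cup\{\tick\}$.
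\end{itemize}

\begin{example}
Let $s=(x\seq(x'\oplus_{1/2}\one))^{[1]}$ and $t=x\seq(x'\seq x\oplus_{1/2}x)^{[1]}$. Then $\varphi(s)=\varphi(t)=\delta_x$ and
\[
\Eq(s)=\Eq(t)=\{(x,\tfrac12\delta_{x'}+\tfrac12\delta_x),\ (x',\delta_x)\}.
\]
This set is functional, although $x$ occurs three times in $t$. In contrast, $\Eq(x\seq x)=\{(x,\delta_x),(x,\delta_\tick)\}$ is not functional, although $\Eq(x\seq x,\delta_x)$ is.
\end{example}

\head{Step 3: Uniqueness of solutions.} We first show that a term can be recovered from any solution of its equations.

\begin{lemma}\label{lem:readback}
For each term $s$ there are guarded elements $w^s_x\in K$, for $x\in V_s$, such that for every $\lambda$ and every valuation $h$ satisfying $\Eq(s,\lambda)$,
\[
h(\varphi(s)\lhd\lambda)=|s|\,h(\lambda)\qquad\text{and}\qquad h(x)=w^s_x\,h(\lambda)\quad(x\in V_s).
\]
\end{lemma}
\begin{proof}
We use induction on $s$. The cases $\zero$ and $\one$ are immediate, and for $s=x$ we take $w^s_x=\ell(x)$.

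For $s=f\oplus_pg$, the first identity follows by right distributivity. We take $w^s_x=w^f_x$ if $x\in V_f$, and $w^s_x=w^g_x$ otherwise.

For $s=f\seq g$, put $\sigma=\varphi(g)\lhd\lambda$. The induction hypotheses give $h(\sigma)=|g|h(\lambda)$ and $h(\varphi(s)\lhd\lambda)=h(\varphi(f)\lhd\sigma)=|f||g|h(\lambda)$. We take $w^s_x=w^f_x|g|$ if $x\in V_f$, and $w^s_x=w^g_x$ otherwise.

For $s=f^{[p]}$, put $\sigma=\varphi(s)\lhd\lambda$. Since $f$ is guarded, $\varphi(f)\lhd\sigma=\varphi(f)$ and $\sigma=p\,\varphi(f)+\ol p\lambda$. The induction hypothesis for $\Eq(f,\sigma)$ gives $h(\sigma)=|f|h(\sigma)\oplus_ph(\lambda)$. Hence $h(\sigma)=|s|h(\lambda)$ by \ax{Unique}. We take $w^s_x=w^f_x|s|$.
\end{proof}

Consequently, if $h$ satisfies $\Eq(s,\lambda)$, then $h(\lambda)$ is the unique solution of
\begin{equation}\label{eq:head}
y=\sum_{x\in V_s}\lambda(x)\cdot(w^s_xy)+\sum_{u\notin V_s}\lambda(u)\cdot h(u).
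\end{equation}
Here and below, the range $u\notin V_s$ includes $\tick$.

\begin{lemma}\label{lem:sink}
If $\supp\lambda\subseteq V_s$ and $h$ satisfies $\Eq(s,\lambda)$, then $h(x)$ is a sink for every $x\in V_s$.
\end{lemma}
\begin{proof}
By~\eqref{eq:head} and Lemma~\ref{lem:one}, $h(\lambda)$ is a sink. Hence so is $h(x)=w^s_xh(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $I\subseteq V_s$. Suppose that the valuations $h$ and $h'$ agree outside $I$, and that both satisfy those equations of $\Eq(s,\lambda)$ that are for unknowns in $I$. Suppose also that $h(u)$ is a sink for every $u\in V_s\setminus I$ mentioned by one of these equations. Then $h=h'$.
\end{lemma}
\begin{proof}
First let $I=V_s$. Both $h(\lambda)$ and $h'(\lambda)$ solve~\eqref{eq:head}, so they are equal. Lemma~\ref{lem:readback} then gives $h(x)=h'(x)$ for all $x\in V_s$. Note that this argument works for every labelling.

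In general, reset $h(u)$ and $h'(u)$ to $\zero$ for each $u\in V_s\setminus I$ that is not mentioned by an equation for an unknown in $I$. The hypotheses still hold, and now $h(u)=h'(u)$ is a sink for all $u\in V_s\setminus I$. Change the label of each such $u$ to $h(u)$, which is allowed because sinks are guarded. Since a sink absorbs whatever follows it, both valuations satisfy every equation for $u$ under the new labelling. They therefore satisfy all of $\Eq(s,\lambda)$, and the first case shows that they agree on $I$.
\end{proof}

\head{Step 4: Existence of solutions.} The next lemma says that a continuation with mass outside $V_s$ can be removed without losing functionality. It relies on cancellation of real weights.

\begin{lemma}\label{lem:cancel}
If $\Eq(s,\lambda)$ is functional and $\supp\lambda\not\subseteq V_s$, then $\Eq(s)$ is functional.
\end{lemma}
\begin{proof}
Let $(x,\mu),(x,\mu')\in\Eq(s)$, so that $\mu\lhd\lambda=\mu'\lhd\lambda$. Choose $u\in\supp\lambda\setminus V_s$, possibly $u=\tick$. Evaluating at $u$ gives $\mu(\tick)\lambda(u)=\mu'(\tick)\lambda(u)$, and so $\mu(\tick)=\mu'(\tick)$. Subtracting $\mu(\tick)\lambda$ gives $\mu|_V=\mu'|_V$.
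\end{proof}

We come to the central step.

\begin{theorem}\label{thm:exist}
Suppose that $\Eq(s,\lambda)$ is functional. For every valuation $h_0$ there is a valuation that satisfies $\Eq(s,\lambda)$ and agrees with $h_0$ outside $V_s$.
\end{theorem}
\begin{proof}
We use induction on $s$, for all $\lambda$ and $h_0$ at once. There is nothing to prove for $\zero$ and $\one$. For $s=x$, let $y$ solve
\[
y=\lambda(x)\cdot(\ell(x)y)+\sum_{u\ne x}\lambda(u)\cdot h_0(u),
\]
and change the value at $x$ to $\ell(x)y$. The resulting valuation $h$ has $h(\lambda)=y$, as required. For $s=f^{[p]}$, the set $\Eq(s,\lambda)$ is $\Eq(f,\varphi(s)\lhd\lambda)$, and the induction hypothesis applies directly.

We treat $s=f\oplus_pg$ and $s=f\seq g$ together. Put $\rho=\delta_\tick$ for a choice and $\rho=\varphi(g)$ for a sequence, and let $\sigma=\rho\lhd\lambda$. Then $\supp\rho\subseteq V_g\cup\{\tick\}$, and
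\[
\Eq(s,\lambda)=\Eq(f,\sigma)\cup\Eq(g,\lambda),\qquad\Eq(s)=\Eq(f,\rho)\cup\Eq(g).
\]
Let $I=V_f\cap V_g$. Since $\Eq(s,\lambda)$ is functional, so are $\Eq(f,\sigma)$ and $\Eq(g,\lambda)$, and
\begin{equation}\label{eq:shared}
\text{$\Eq(f,\sigma)$ and $\Eq(g,\lambda)$ contain the same equation for each $x\in I$.}
\end{equation}

\smallskip\noindent\emph{Case 1: $\supp\lambda\subseteq V_g$.}
By induction, change $h_0$ on $V_g$ to a solution $h_1$ of $\Eq(g,\lambda)$. Then change $h_1$ on $V_f$ to a solution $h_2$ of $\Eq(f,\sigma)$. The equations of $\Eq(g,\lambda)$ mention only elements of $V_g$. It is therefore enough to show that $h_2$ agrees with $h_1$ on $V_g$.

Let $h'$ agree with $h_2$ on $I$ and with $h_1$ elsewhere. Then $h'$ agrees with $h_2$ on all of $V_g$. By~\eqref{eq:shared}, $h_2$ satisfies the equations of $\Eq(g,\lambda)$ for unknowns in $I$, and hence so does $h'$. By Lemma~\ref{lem:sink}, the values of $h_1$ on $V_g$ are sinks. Lemma~\ref{lem:unique}, applied to $\Eq(g,\lambda)$ and $I$, gives $h_1=h'$.

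\smallskip\noindent\emph{Case 2: $\supp\sigma\subseteq V_f$.}
Case 1 used no relation between the two systems other than~\eqref{eq:shared}. The same argument applies with $(f,\sigma)$ and $(g,\lambda)$ exchanged.

\smallskip\noindent\emph{Case 3: $\supp\lambda\not\subseteq V_g$ and $\supp\sigma\not\subseteq V_f$.}
By Lemma~\ref{lem:cancel}, $\Eq(f)$ and $\Eq(g)$ are functional. By induction they have solutions $F$ and $G$, respectively, with $F(\tick)=G(\tick)=\one$. Put $c=G(\rho)$ and
\[
v_x=\begin{cases}G(x)&\text{if }x\in V_g,\\F(x)\,c&\text{if }x\in V_f\setminus V_g.\end{cases}
\]
Each $v_x$ has the left factor $\ell(x)$, so it is guarded. By Lemma~\ref{lem:one} there is $y$ with
\begin{equation}\label{eq:y}
y=\sum_{x\in V_s}\lambda(x)\cdot(v_xy)+\sum_{u\notin V_s}\lambda(u)\cdot h_0(u).
\end{equation}
Let $h(x)=v_xy$ for $x\in V_s$, and let $h$ agree with $h_0$ elsewhere. Then $h(\lambda)=y$. For every $\mu$ supported in $V_g\cup\{\tick\}$, identity~\eqref{eq:subst} and right distributivity give $h(\mu\lhd\lambda)=G(\mu)y$. In particular $h(\sigma)=cy$. Also, for $(x,\mu)\in\Eq(g)$,
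\[
h(x)=G(x)y=\ell(x)G(\mu)y=\ell(x)h(\mu\lhd\lambda).
\]
Thus $h$ satisfies $\Eq(g,\lambda)$.

It remains to show that $h$ satisfies $\Eq(f,\sigma)$. Let $k$ be $h$ with the value at $\tick$ changed to $h(\sigma)=cy$. By~\eqref{eq:subst}, $k$ satisfies $(x,\mu)$ if and only if $h$ satisfies $(x,\mu\lhd\sigma)$. So we must show that $k$ satisfies $\Eq(f)$. By~\eqref{eq:shared}, it satisfies the equations for unknowns in $I$.

Let $k'$ be $k$ with the value at each $x\in I$ changed to $F(x)cy$. Then $k'(u)=F(u)cy$ for all $u\in V_f\cup\{\tick\}$. Since $F$ satisfies $\Eq(f)$, so does $k'$, by right distributivity. We conclude by applying Lemma~\ref{lem:unique} to $\Eq(f)$ and $I$ to obtain $k=k'$. Its hypothesis on sinks holds for one of two reasons.
\begin{itemize}
\item Suppose that $\supp\lambda\subseteq V_s$. Then $y$ is a sink, by~\eqref{eq:y} and Lemma~\ref{lem:one}. Hence $k(u)=v_uy$ is a sink for every $u\in V_f$.
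\item Suppose that $\supp\lambda\not\subseteq V_s$. Then $\Eq(s)$ is functional, by Lemma~\ref{lem:cancel}. Let $(x,\mu)\in\Eq(f)$ with $x\in I$. The equation $(x,\mu\lhd\rho)$ belongs to $\Eq(s)$, so it coincides with the equation for $x$ in $\Eq(g)$. Hence $\mu\lhd\rho$ is supported in $V_g\cup\{\tick\}$. As $\mu|_V\le\mu\lhd\rho$, every unknown in $\supp\mu$ lies in $V_f\cap V_g=I$. So the hypothesis on sinks is vacuous.\qedhere
\end{itemize}
\end{proof}

\head{Step 5: From bisimilarity to a functional system.} We now take
\[
V=A\times(\Exp/{\sim}),\qquad\ell(a,C)=a.
\]
For $c\in\Exp$, let $[c]$ be its bisimilarity class, and let $d(c)$ be the image of $\partial(c)$ under the map that fixes $\tick$ and sends $(a,c')$ to $(a,[c'])$. By the definition of bisimilarity, $d(c)$ depends only on $[c]$. Therefore
\[
M=\big\{\big((a,[c]),\,d(c)\big)\ \big|\ a\in A,\ c\in\Exp\big\}
\]
is a functional set of equations. By soundness, $d$ is also invariant under $\equiv_0$.

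Given a normal expression $e$ and any $c\in\Exp$, we mark each letter of $e$ with the behaviour that follows it in $e\seq c$:
\begin{gather*}
\ann(\zero,c)=\zero,\qquad\ann(\one,c)=\one,\qquad\ann(a,c)=(a,[c]),\\
\ann(f\oplus_pg,c)=\ann(f,c)\oplus_p\ann(g,c),\qquad\ann(f\seq g,c)=\ann(f,g\seq c)\seq\ann(g,c),\\
\ann(f^{[p]},c)=\ann(f,f^{[p]}\seq c)^{[p]}.
\end{gather*}
Only the letters are changed, so $\ann(e,c)$ is a term, and $|\ann(e,c)|=e$ in $K$.

\begin{lemma}\label{lem:ann}
If $s=\ann(e,c)$, then $\varphi(s)\lhd d(c)=d(e\seq c)$ and $\Eq(s,d(c))\subseteq M$.
\end{lemma}
\begin{proof}
We use induction on $e$, for all $c$. The cases $\zero$ and $\one$ follow from \ax{0S} and \ax{1S}. For $e=a$, we have $d(a\seq c)=\delta_{(a,[\one\seq c])}=\delta_{(a,[c])}$, and the only equation is $((a,[c]),d(c))$. The case of a choice follows from \ax{D1} and the identity $d(f\oplus_pg)=p\,d(f)+\ol p\,d(g)$.

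For $e=f\seq g$, write $s_1=\ann(f,g\seq c)$ and $s_2=\ann(g,c)$. By induction, $\varphi(s_2)\lhd d(c)=d(g\seq c)$. Hence
\begin{align*}
\varphi(s)\lhd d(c)&=\varphi(s_1)\lhd d(g\seq c)=d(f\seq(g\seq c))=d(e\seq c),\\
\Eq(s,d(c))&=\Eq(s_1,d(g\seq c))\cup\Eq(s_2,d(c))\subseteq M.
\end{align*}

For $e=f^{[p]}$, write $c'=e\seq c$ and $s_1=\ann(f,c')$. Since $f$ is guarded, $\varphi(s_1)=\varphi(s_1)\lhd d(c')=d(f\seq c')$. Unrolling gives $c'\equiv_0f\seq c'\oplus_pc$, so
\[
\varphi(s)\lhd d(c)=p\,d(f\seq c')+\ol p\,d(c)=d(c').
\]
It follows that $\Eq(s,d(c))=\Eq(s_1,d(c'))\subseteq M$.
\end{proof}

\begin{theorem}[Completeness for bisimilarity]\label{thm:bisim}
If $e\sim f$, then $e\equiv_0f$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal} and soundness, we may assume that $e$ and $f$ are normal. Put $s=\ann(e,\one)$ and $t=\ann(f,\one)$. Since $d(\one)=\delta_\tick$, Lemma~\ref{lem:ann} gives
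\[
\varphi(s)=d(e)=d(f)=\varphi(t),\qquad\Eq(s\oplus_{1/2}t)=\Eq(s)\cup\Eq(t)\subseteq M.
\]
So $\Eq(s\oplus_{1/2}t)$ is functional. By Theorem~\ref{thm:exist} it has a solution $h$ with $h(\tick)=\one$. By Lemma~\ref{lem:readback}, the following holds in $K$:
\[
e=|s|=h(\varphi(s))=h(\varphi(t))=|t|=f.\qedhere
\]
\end{proof}

\section{Completeness for Traces and Languages}\label{sec:trace}

\head{Step 1: Elimination.} Let $K_1=\Exp/{\equiv_1}$. By \ax{D2}, a left factor distributes over any sum whose weights total exactly $1$. Call a map $K_1^n\to K_1$ \emph{affine} if it has the form
\[
(z_1,\dots,z_n)\mapsto\sum_kp_k\cdot(w_kz_{i_k})+\sum_jr_j\cdot c_j
\]
with all $w_k$ guarded. By adding the constant $\zero$, we may assume that the weights total $1$. Affine maps are then seen to be closed under subconvex sums and under multiplication on the left by any element. Hence they are closed under substitution into one another. Salomaa's elimination argument~\cite{Salomaa,RS} therefore works without \ax{S0}.

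\begin{lemma}\label{lem:gauss}
If $\Phi_1,\dots,\Phi_n$ are affine, then the system $z_i=\Phi_i(z_1,\dots,z_n)$, for $1\le i\le n$, has at most one solution in $K_1^n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Collecting terms as in Lemma~\ref{lem:one}, write the last equation as $z_n=wz_n\oplus_p\Psi(z_1,\dots,z_{n-1})$, with $w$ guarded and $\Psi$ affine. By \ax{Unique}, every solution has $z_n=w^{[p]}\Psi(z_1,\dots,z_{n-1})$. Substituting this into the other equations gives an affine system for $z_1,\dots,z_{n-1}$, which has at most one solution.
\end{proof}

\head{Step 2: A common system.} We build a finite system from the vertices of a polytope. Taking finitely many generators for a relation of this kind is the idea behind the properness results of~\cite{EM,SW,CMN}.

\begin{theorem}[Completeness for traces]\label{thm:trace}
If $e$ and $f$ are trace equivalent, then $e\equiv_1f$.
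\end{theorem}
\begin{proof}
Let $Q$ be the finite set consisting of $e$, $f$ and all expressions reachable from them. For $\mu\in\mathbb R^Q$, put $L_\mu=\sum_q\mu(q)L_q$ and $P_\mu=\sum_q\mu(q)P_q$, and define
\[
E(\mu)=\sum_q\mu(q)E(q),\qquad\mu_a(q')=\sum_q\mu(q)\,\partial(q)(a,q'),\qquad m_a(\mu)=\sum_{q'}\mu_a(q').
\]
By~\eqref{eq:LP},
\begin{equation}\label{eq:linear}
L_\mu=E(\mu)+\sum_aaL_{\mu_a},\qquad P_\mu=\sum_aa\,(m_a(\mu)+P_{\mu_a}).
\end{equation}
Let $R$ be the set of pairs $(\mu,\nu)$ of probability distributions on $Q$ with $L_\mu=L_\nu$ and $P_\mu=P_\nu$. It is the intersection of a product of two simplices with a linear subspace of $\mathbb R^Q\times\mathbb R^Q$. So it is the convex hull of finitely many points $(\mu^1,\nu^1),\dots,(\mu^n,\nu^n)$.

Fix $i$ and $a$. The series $P$ have no constant term, so~\eqref{eq:linear} gives
\[
E(\mu^i)=E(\nu^i),\qquad m_a(\mu^i)=m_a(\nu^i),\qquad L_{\mu^i_a}=L_{\nu^i_a},\qquad P_{\mu^i_a}=P_{\nu^i_a}.
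\]
Thus $(\mu^i_a,\nu^i_a)$ is $m_a(\mu^i)$ times an element of $R$. Hence there are $c_{iaj}\ge0$ with
\[
(\mu^i_a,\nu^i_a)=\sum_jc_{iaj}\,(\mu^j,\nu^j),\qquad\sum_jc_{iaj}=m_a(\mu^i).
\]
For a distribution $\mu$ on $Q$, write $\langle\mu\rangle=\sum_q\mu(q)\cdot q\in K_1$. By Proposition~\ref{prop:known}(4),
\begin{align*}
\langle\mu^i\rangle&=E(\mu^i)\cdot\one+\sum_{a,q}\mu^i_a(q)\cdot(aq)\\
&=E(\mu^i)\cdot\one+\sum_{a,j}c_{iaj}\cdot\Big(\sum_q\mu^j(q)\cdot(aq)\Big)
=E(\mu^i)\cdot\one+\sum_{a,j}c_{iaj}\cdot(a\langle\mu^j\rangle).
\end{align*}
The last step uses \ax{D2} and the fact that $\mu^j$ has mass $1$. By the same calculation, the elements $\langle\nu^i\rangle$ solve the same affine system. Lemma~\ref{lem:gauss} gives $\langle\mu^i\rangle=\langle\nu^i\rangle$ for all $i$. Finally, $(\delta_e,\delta_f)\in R$ is a convex combination of the pairs $(\mu^i,\nu^i)$, so $e=f$ in $K_1$.
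\end{proof}

\head{Step 3: Forgetting unsuccessful runs.} Call $e$ \emph{total} if $\sum_wL_e(w)=1$. Almost every run of a total expression succeeds, so $P_e(w)=\sum_vL_e(wv)$ for nonempty $w$. Language equivalent total expressions are therefore trace equivalent.

\begin{lemma}\label{lem:total}
For every $e$ there are $m\in[0,1]$ and a total expression $e'$ with $e\equiv m\cdot e'$.
\end{lemma}
\begin{proof}
We may assume that $e$ is normal. We argue by induction on $e$, computing in $\Exp/{\equiv}$. There \ax{D2} and \ax{S0} give $w(m\cdot z)=m\cdot(wz)$. By Lemma~\ref{lem:comp}, total expressions are closed under choice, sequencing, and loops with probability less than $1$.

The expressions $\one$ and $a$ are total, and $\zero=0\cdot\one$. For a sequence, $(m\cdot f')(n\cdot g')=mn\cdot(f'g')$. For a choice, put $k=pm+\ol pn$. Then $(m\cdot f')\oplus_p(n\cdot g')$ equals $k\cdot(f'\oplus_{pm/k}g')$ if $k>0$, and equals $\zero$ otherwise.

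Let $e=f^{[p]}$, with $f=m\cdot f'$ and $f'$ total. We may take $f'$ guarded: this is automatic if $m>0$, and if $m=0$ we take a letter. Unrolling gives $e=pm\cdot(f'e)+\ol p\cdot\one$. If $pm=1$, then $\zero$ also solves this equation by \ax{S0}, so $e=\zero$ by Lemma~\ref{lem:one}. Otherwise put $k=\ol p/(1-pm)$. Then $e=f'e\oplus_{pm}(k\cdot\one)$, and \ax{Unique} gives $e=k\cdot(f')^{[pm]}$.
\end{proof}

\begin{corollary}[R\'o\.zowski and Silva~\cite{RS}]\label{cor:lang}
If $L_e=L_f$, then $e\equiv f$.
\end{corollary}
\begin{proof}
Write $e\equiv m\cdot e'$ and $f\equiv n\cdot f'$ with $e'$ and $f'$ total. By soundness $mL_{e'}=nL_{f'}$, and summing coefficients gives $m=n$. If $m=0$, both expressions are equivalent to $\zero$. Otherwise $L_{e'}=L_{f'}$, so $e'$ and $f'$ are trace equivalent, and Theorem~\ref{thm:trace} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

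\section{An Algebraic Axiomatisation}\label{sec:algebraic}

The condition $E(e)=0$ in \ax{Unique} is not preserved by substitution. For language equivalence we can do without the rule altogether. Remove \ax{Tight}, \ax{Div} and \ax{Unique} from Figure~\ref{fig:axioms}, and add
\[
\ax{Mirror}\quad e^{[p]}\approx e^{[p]}\seq e\oplus_p\one,\qquad
\ax{Zero}\quad e^{[1]}\approx\zero,\qquad
\ax{Cancel}\quad\frac{e\oplus_{1/2}g\approx f\oplus_{1/2}g}{e\approx f}.
\]
Let $\approx$ be the least congruence closed under the resulting system. No axiom places a side condition on expressions, so derivations are preserved when arbitrary expressions are substituted for letters.

\begin{lemma}\label{lem:fix}
Let $p<1$. For all expressions $e,f,g$, if $g\approx e\seq g\oplus_pf$, then $g\approx e^{[p]}\seq f$.
\end{lemma}
\begin{proof}
We compute modulo $\approx$. First, $u\oplus_rz=v\oplus_rz$ implies $u=v$ for every $r>0$. To see this, choose $n$ with $2^{-n}\le r$. Mixing both sides with $z$ gives $u\oplus_{2^{-n}}z=v\oplus_{2^{-n}}z$. Since $u\oplus_{q/2}z=(u\oplus_qz)\oplus_{1/2}z$, we can apply \ax{Cancel} $n$ times.

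Now put $s=e^{[p]}$. The hypothesis and \ax{D2} give $sg=seg\oplus_psf$. The axioms \ax{Mirror} and \ax{D1} give $sg=seg\oplus_pg$. As $\ol p>0$, we may cancel to obtain $g=sf$.
\end{proof}

\begin{lemma}\label{lem:zero}
If $L_e=0$, then $e\approx\zero$.
\end{lemma}
\begin{proof}
We use induction on $e$ and Lemma~\ref{lem:comp}. The case $\zero$ is trivial, and $e$ cannot be $\one$ or a letter. If $e$ is a choice, every branch of positive probability has language $0$, and we use \ax{C1}--\ax{C3}. If $e$ is a sequence, one factor has language $0$, and we use \ax{0S} or \ax{S0}. If $e=f^{[p]}$, then $E(e)=0$ forces $p=1$, and we use \ax{Zero}.
\end{proof}

\begin{theorem}[Algebraic completeness]\label{thm:algebraic}
For all $e,f\in\Exp$, we have $e\approx f$ if and only if $L_e=L_f$.
\end{theorem}
\begin{proof}
The three new axioms are sound by Lemma~\ref{lem:comp}, and the others by Theorem~\ref{thm:sound}. For the converse, by Corollary~\ref{cor:lang} it suffices to show that $\approx$ satisfies \ax{Div} and \ax{Tight} and is closed under \ax{Unique}.

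\ax{Div} is an instance of \ax{Zero}. For \ax{Tight}, let $\ol pq<1$ and $r=pq/(1-\ol pq)$. If $q=1$, then $r=1$, and both sides equal $\zero$ by \ax{Zero}. If $q<1$, put $s=e^{[r]}$. Modulo $\approx$,
\[
(e\oplus_p\one)s\oplus_q\one=\ol pq\cdot s+pq\cdot(es)+\ol q\cdot\one=s\oplus_{\ol pq}(es\oplus_r\one)=s.
\]
Lemma~\ref{lem:fix} gives $s\approx(e\oplus_p\one)^{[q]}$.

Closure under \ax{Unique} for $p<1$ is Lemma~\ref{lem:fix}. For $p=1$, suppose that $g\approx e\seq g\oplus_1f$ and $E(e)=0$. Soundness gives $(1-L_e)L_g=0$, so $L_g=0$. By Lemma~\ref{lem:zero}, \ax{Zero} and \ax{0S}, we have $g\approx\zero\approx e^{[1]}\seq f$.
\end{proof}

The proof uses \ax{Mirror} and \ax{Cancel} only through Lemma~\ref{lem:fix}. Replacing them by the rule stated in that lemma therefore gives a second complete algebraic system.

\head{A conditional axiom is necessary.} Consider equations between expressions with variables. Such an equation is \emph{sound} if all its closed instances are language equivalences. Its \emph{size} is its number of symbols, counting each $\oplus_p$ and $(-)^{[p]}$ as one symbol. Finitely many schemes like those of Figure~\ref{fig:axioms} give a set of equations of bounded size.

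\begin{proposition}
No set of sound equations of bounded size derives all language equivalences of \PRE{} in equational logic.
\end{proposition}
\begin{proof}
We use the following result of Aceto, Fokkink and Ing\'olfsd\'ottir~\cite{AFI}, which extends a theorem of Conway~\cite{Conway}. No finite set of equations valid for the regular languages over $\{a\}$ derives all the identities
\begin{equation}\label{eq:conway}
a^*=(a^n)^*(1+a+\dots+a^{n-1})\qquad(n\ge2).
\end{equation}
Fix $a\in A$, and define a translation $\tau$ into regular expressions. It preserves variables, $\zero$, $\one$ and sequencing, and sends every letter to $a$. According as $p=0$, $0<p<1$ or $p=1$, it sends $e\oplus_pf$ to $\tau f$, $\tau e+\tau f$ or $\tau e$, and it sends $e^{[p]}$ to $1$, $(\tau e)^*$ or $0$.

For closed $e$, Lemma~\ref{lem:comp} and nonnegativity show that $\tau e$ denotes $\{a^{|w|}\mid L_e(w)>0\}$. Every closed regular expression over $\{a\}$ is of this form, and $\tau$ commutes with substitution. So $\tau$ sends sound equations to valid ones, and derivations to derivations. It sends a set of bounded size to a finite set, up to renaming of variables. Now the expressions
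\[
a^{[1/2]}\qquad\text{and}\qquad(a^n)^{[2^{-n}]}\seq\sum_{i<n}\frac{2^{-i-1}}{1-2^{-n}}\cdot a^i
\]
are language equivalent, as both give $a^k$ the probability $2^{-k-1}$. The weights in the sum are positive and total $1$, so $\tau$ sends this equivalence to~\eqref{eq:conway}. A complete set of bounded size would contradict the cited result.
\end{proof}

\section{Discussion}\label{sec:discussion}

The axioms of R\'o\.zowski and Silva fall into three layers, each complete for its own semantics. The core captures bisimilarity. Left distributivity forgets when choices are made, and right annihilation forgets the runs that do not succeed. In every layer, a fixpoint rule for a single unknown is enough. In the last layer, that rule can be traded for two equations and a cancellation law.

\head{Related work.} The results closest to Theorem~\ref{thm:bisim} are the skip-free theorem of Kapp\'e and Schmid~\cite{KS} and the theorem of~\cite{ProbGKAT}, which assumes a uniqueness scheme. Calculi with a recursion binder, such as that of Stark and Smolka~\cite{SS}, can express a solution of every guarded system, so the difficulty addressed by Theorem~\ref{thm:exist} does not arise for them. In a similar way, the recent calculus of Van Koevering, Silva, Zhang and Kapp\'e~\cite{CFGKAT} for deterministic programs represents systems of equations by labels and jumps.

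The plan of solving a system in which bisimilar states have been identified comes from Grabmayer and Fokkink~\cite{GF}. Lemma~\ref{lem:readback} plays the role of their uniqueness result for charts with a loop structure. In the presence of $1$, Grabmayer~\cite{Grabmayer} works with almost collapsed graphs, containing \emph{twin-crystals} whose two halves must be shown to have the same solution. The two overlapping systems in Theorem~\ref{thm:exist} are analogous to those halves. We do not use his theorem. Nor does our argument reprove it, since Lemma~\ref{lem:cancel} fails for nondeterministic choice.

For calculi with a recursion binder, finite traces were axiomatised by Silva and Sokolova~\cite{SiSo}, and infinite traces by C\^irstea, Moss, Noquez, Schmid, Silva and Sokolova~\cite{CMN}. Section~\ref{sec:trace} applies the convex geometry of~\cite{SW,CMN} directly to \PRE, without the categorical framework used in~\cite{RS}. Bloom and \'Esik~\cite{BE} give algebraic axiomatisations of rational series over the natural numbers, where unrestricted addition is available. The use of \ax{Cancel} is suggested by the classical observation that, over a ring, rational identities follow from the fact that $x^*$ is the inverse of $1-x$; see~\cite{BR}.

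\head{Future work.} Theorem~\ref{thm:algebraic} gives the closure under substitution asked for in~\cite{RS}, but it does not characterise loops as least fixpoints in an order, as Kozen's system does. It also relies on \ax{Zero}, which is unsound for the two finer semantics, and we do not know comparable algebraic systems for those. It would be interesting to extend Theorem~\ref{thm:exist} to choices guarded by Boolean tests, with the aim of removing the uniqueness scheme from~\cite{ProbGKAT}. We have not addressed the third question of~\cite{RS}, on axiomatising distances between languages.

\appendix

\section{Compositionality}\label{app:comp}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The formulas for choice are immediate from~\eqref{eq:LP}. For sequencing, fix $f$. The definition of $\partial(e\seq f)$ gives, for all $e$,
\[
L_{e\seq f}=E(e)L_f+\sum_{a,e'}\partial(e)(a,e')\,aL_{e'\seq f},\qquad
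P_{e\seq f}=E(e)P_f+\sum_{a,e'}\partial(e)(a,e')\,a(1+P_{e'\seq f}).
\]
These recursions determine the families $(L_{e\seq f})_e$ and $(P_{e\seq f})_e$, by induction on word length. Expanding $L_e$ and $P_e$ by~\eqref{eq:LP} shows that $(L_eL_f)_e$ and $(P_e+L_eP_f)_e$ satisfy the same recursions.

For loops, $e^{[p]}\sim e\seq e^{[p]}\oplus_p\one$ by Proposition~\ref{prop:known}(3). The formulas already proved give
\[
(1-pL_e)L_{e^{[p]}}=\ol p,\qquad(1-pL_e)P_{e^{[p]}}=pP_e.
\]
If $pE(e)<1$, then $1-pL_e$ is invertible. Otherwise $\partial(e^{[p]})=0$, and both series vanish.
\end{proof}

\section{Normal expressions}\label{app:normal}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $N\subseteq K$ consist of the classes of guarded normal expressions. It is closed under subconvex sums, and under multiplication on the right by the class of any normal expression. Put
\[
N'=\{q\cdot\one+\ol q\cdot g\mid q\in[0,1],\ g\in N\}.
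\]
Every element of $N'$ has a normal representative, so it suffices to show that $N'=K$.

The set $N'$ contains $\one$ and $N$, and hence $\zero$ and the letters. It is closed under choice, by collecting the weights of $\one$. If $e=q\cdot\one+\ol q\cdot g$ with $g\in N$, and $f\in N'$, then $ef=q\cdot f+\ol q\cdot(gf)$ lies in $N'$, because $gf\in N$.

It remains to consider $e^{[p]}$. If $pq=1$, then $e^{[p]}=\one^{[1]}=\zero$ by \ax{Div}. Otherwise put $r=\ol qp/(1-qp)$. By \ax{Tight} and \ax{Unroll},
\[
e^{[p]}=(g\oplus_{\ol q}\one)^{[p]}=g^{[r]}=\ol r\cdot\one+r\cdot(g\,g^{[r]}),
\]
and $g\,g^{[r]}\in N$. So $N'$ is closed under all the operations.
\end{proof}

\end{document}
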